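# Free joint embedding gives fixed points on tame flows: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a Fraïssé structure. Codenotti proved that every null $\mathrm{Aut}(M)$-flow has a fixed point if $M$ has free joint embedding, and that every tame $\mathrm{Aut}(M)$-flow has a fixed point if $M$ has free amalgamation. We prove both theorems by one half-page argument from the definitions. The argument also shows that free joint embedding is enough for tame flows.

## 1. Definitions and results

**Structures.** Let $M$ be a relational structure that is *ultrahomogeneous*: every isomorphism between finite substructures extends to an automorphism. A *Fraïssé structure* is a countable such $M$. We give $G=\mathrm{Aut}(M)$ the topology in which the pointwise stabilizers $G_A$ of the finite sets $A\subseteq M$ form a neighbourhood basis at $1$.

The *free sum* $B_0\sqcup\dots\sqcup B_n$ is the disjoint union in which a tuple satisfies a relation exactly when it lies in one summand and satisfies the relation there. We say that $M$ has *free joint embedding* if $C\sqcup B$ embeds in $M$ for all finite substructures $B,C$ of $M$. This is the special case of *free amalgamation* in which one amalgamates over the empty structure.

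**Flows.** A *$G$-flow* is a nonempty compact Hausdorff space $X$ with a continuous action $G\times X\to X$. It is *minimal* if every orbit is dense. By Zorn's lemma, every flow contains a minimal subflow.

A set $I\subseteq G$ is an *independence set* for subsets $U_0,U_1$ of $X$ if
$$\bigcap_{g\in J}g^{-1}U_{\sigma(g)}\neq\varnothing$$
for every finite $J\subseteq I$ and every $\sigma\colon J\to\{0,1\}$. A pair $(x_0,x_1)\in X^2$ is an *IT-pair* if any two neighbourhoods $U_0\ni x_0$ and $U_1\ni x_1$ have an infinite independence set. The flow is *tame* if it has no IT-pair with $x_0\ne x_1$.

Replacing "an infinite independence set" by "arbitrarily large finite independence sets" defines *null* flows. In particular, null flows are tame. These formulations are due to Kerr and Li [KL], and they are the definitions adopted in [C, §2.3]. There they are phrased through continuous functions, which is the same thing because continuous functions separate points. Section 4 treats the usual $\ell^1$ definition of tameness.

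**Previous results.** Glasner and Megrelishvili [GM] showed that every tame flow of the infinite symmetric group has a fixed point. The best general results we know are those of Codenotti [C]. For a Fraïssé structure $M$ with $G=\mathrm{Aut}(M)$, they are the following.

- **(A)** If $M$ has free joint embedding, every null $G$-flow has a fixed point [C, Theorem 1.1].
- **(B)** If $M$ has free amalgamation, every tame $G$-flow has a fixed point [C, Theorem 1.2].
- **(C)** If $M$ has free joint embedding, the Henson property and the Hrushovski property, every tame $G$-flow has a fixed point [C, Theorem 3.12].

The *Henson property* says that every countable substructure of $M$ has a copy in $M$ all of whose automorphisms extend to $M$. The *Hrushovski property* says that every finite $B\subseteq M$ lies in a finite $C\subseteq M$ such that all partial automorphisms of $B$ extend to automorphisms of $C$.

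**What is new.** We give a short proof, using no cited result, of the following theorem.

> **Theorem.** Let $M$ be an ultrahomogeneous relational structure with free joint embedding, and let $G=\mathrm{Aut}(M)$. Then every minimal subflow of a tame $G$-flow is a single point. In particular, every tame $G$-flow, and hence every null $G$-flow, has a fixed point.

This contains (A), (B) and (C), and it shows that the universal minimal tame and null flows of $G$ are trivial. It also removes both extension properties from (C). There is no restriction on the cardinality of $M$ or of its language, and the flow need not be metrizable or zero-dimensional.

The gain in generality is strict. The generic partial order has free joint embedding, but transitivity prevents free amalgamation. It also fails the Hrushovski property: if $a<b$, no automorphism of a finite partial order sends $a$ to $b$.

## 2. Proof of the theorem

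Let $Y$ be a minimal subflow of a $G$-flow $X$, and suppose that $Y$ contains two distinct points $x_0,x_1$. We show that $(x_0,x_1)$ is an IT-pair, so that $X$ is not tame. Let $U_0\ni x_0$ and $U_1\ni x_1$ be neighbourhoods in $X$. By shrinking them we may assume that they are disjoint.

**Step 1: choose a finite block.** By continuity of the action at $(1,x_0)$ and $(1,x_1)$, there are a finite $A\subseteq M$ and open sets $W_e\ni x_e$ with
$$G_AW_e\subseteq U_e\qquad(e=0,1).\tag{1}$$
Every orbit in $Y$ meets $W_e$, so the translates of $W_e$ cover $Y$. By compactness there is a finite $K\subseteq G$ with $1\in K$ and
$$Y\subseteq KW_e\qquad(e=0,1).\tag{2}$$
Put $B=KA$. This is a finite subset of $M$ containing $A$.

**Step 2: take free copies of the block.** There are $t_0,t_1,\ldots\in G$ such that, for every $n$, the blocks $t_0B,\dots,t_nB$ are disjoint and the structure induced on their union is their free sum. Indeed, put $t_0=1$. Given $t_0,\dots,t_{n-1}$, let $C=t_0B\cup\dots\cup t_{n-1}B$ and embed $C\sqcup B$ in $M$. By ultrahomogeneity we may assume that the embedding is the identity on $C$, and its restriction to $B$ extends to the required $t_n\in G$.

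**Step 3: realize every finite pattern.** Fix $n$, a map $\sigma\colon\{0,\dots,n\}\to\{0,1\}$, and any $y\in Y$. Applying (2) to the points $t_i^{-1}y$, choose $k_i\in K$ with
$$y\in t_ik_iW_{\sigma(i)}\qquad(i\le n).$$
The map $p_i\colon t_ia\mapsto t_ik_ia$, for $a\in A$, is an isomorphism between two substructures of the block $t_iB$. Since the blocks form a free sum, $p_0\cup\dots\cup p_n$ is an isomorphism between finite substructures of $M$. Extend it to $h\in G$.

Now $ht_i$ and $t_ik_i$ agree on $A$, so $t_ik_i\in ht_iG_A$. By (1), $y\in ht_iU_{\sigma(i)}$ for every $i\le n$. That is,
$$h^{-1}y\in\bigcap_{i\le n}t_iU_{\sigma(i)}.\tag{3}$$

So all the intersections in (3) are nonempty. Since $U_0\cap U_1=\varnothing$, this forces the $t_i$ to be distinct. Hence $\{t_i^{-1}:i\ge0\}$ is an infinite independence set for $U_0,U_1$. $\qquad\blacksquare$

## 3. Comparison with the earlier proof

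We take from [C] the idea of placing free copies of a finite block in $M$ and defining a partial isomorphism block by block. Step 1 is the standard compactness argument for minimal flows.

The proof of (B) in [C] has five further ingredients:

1. Nguyen Van Thé's generalization [N] of the Kechris–Pestov–Todorčević correspondence, which turns the problem into an approximate Ramsey property for colourings.
2. The correspondence between compactifications and function algebras, together with a criterion for tameness of functions on noncompact spaces.
3. The results of Kerr and Li [KL] on the existence of IT-pairs and on products and factors of tame flows.
4. The Henson property for free amalgamation classes, due to Bilge and generalized by Müller [M].
5. The Hrushovski property for free amalgamation classes, quoted from Siniora and Solecki [SS].

Section 2 neither uses nor reproves any of these. The first three are unnecessary because we work inside the given flow.

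The last two are unnecessary because we glue in a different order. In [C] there is one block for each finite pattern and one glued automorphism for each index $i$. There are infinitely many patterns, so each automorphism must be prescribed on infinitely many blocks. Ultrahomogeneity alone does not allow this, and the two extension properties are used to achieve it.

In our proof there is one block for each index and one glued automorphism $h$ for each finite pattern. Each $h$ is prescribed on a finite set, while the infinite sequence $(t_i)$ is fixed in advance. This is also why null and tame flows no longer need separate proofs or different hypotheses.

## 4. Complements

Nothing in this section is needed for the theorem.

**The $\ell^1$ definition of tameness.** A flow $X$ is often called tame if no $f\in C(X,\mathbb R)$ has a sequence of translates equivalent to the unit vector basis of $\ell^1$. The theorem follows under this definition too, without appeal to the equivalence of the two definitions.

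With $x_0,x_1$ as in Section 2, choose a continuous $f$ with $f(x_0)>1$ and $f(x_1)<-1$. Run the proof with $U_0=\{f>1\}$ and $U_1=\{f<-1\}$. Given reals $c_0,\dots,c_n$, put $\sigma(i)=0$ if $c_i\ge0$ and $\sigma(i)=1$ otherwise. Evaluating at the point in (3) gives the first inequality in
$$\sum_{i\le n}|c_i|\ \le\ \Big\|\sum_{i\le n}c_i\,f\circ t_i^{-1}\Big\|_\infty\ \le\ \|f\|_\infty\sum_{i\le n}|c_i|,$$
and the second is the triangle inequality. So $(f\circ t_i^{-1})_{i\ge 0}$ is equivalent to the basis of $\ell^1$. This estimate goes back to Rosenthal [R].

**What the proof uses about $M$.** Let $G$ be any group of permutations of a set $M$, with the topology of pointwise convergence. A *partial symmetry* of a finite set $D\subseteq M$ is a restriction of an element of $G$ whose domain and range both lie in $D$. The following condition is in the spirit of the stationary independence relations of Tent and Ziegler [TZ].

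> $(*)$ For all finite $B,C\subseteq M$ there is $t\in G$ such that any partial symmetry of $C$ and any partial symmetry of $tB$ have a common extension in $G$.

**Proposition.** *If $(*)$ holds, every minimal subflow of a tame $G$-flow is a single point.*

*Proof.* Step 1 is unchanged. In Step 2, obtain $t_n$ by applying $(*)$ to $B$ and $C_n=t_0B\cup\dots\cup t_{n-1}B$. In Step 3, each $p_i$ is a restriction of $t_ik_it_i^{-1}$ and so is a partial symmetry of $t_iB$. By $(*)$ and induction on $i$, the union $p_0\cup\dots\cup p_i$ is a partial symmetry of $C_{i+1}$. For $i=n$ this provides $h$, and the rest of the proof is unchanged. $\blacksquare$

For example, $(*)$ holds for the automorphism groups of the following structures, neither of which has free joint embedding.

- In the random tournament, place $tB$ disjoint from $C$, with all arcs between them directed from $C$ to $tB$.
- In the rational Urysohn space, make all distances between $C$ and $tB$ equal to one rational number larger than both diameters.

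In each case the union of two partial symmetries is a finite partial isomorphism, so it extends to an automorphism.
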